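\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{N_{\max}}
\newcommand{\QED}{\hfill\rule[-1.5pt]{6pt}{10pt}\medskip}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{\Large\bf On the Pauli bound for charged particles in a curved quantum waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many particles of charge $e$ a curved planar waveguide can bind. We prove explicit estimates which imply the theorem of Exner and Vugalter and, for bosons, have the optimal order $e^{-2}$. For fermions with $q$ spin states the number is bounded uniformly in $e$. At weak charge it is exactly $qn$, where $n$ is the number of one--particle bound states. The upper bound $qn$ holds at every charge if $qn\le2$. In general it is false: we construct waveguides with $n$ below an absolute constant which bind arbitrarily many electrons.
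\end{abstract}

\section{Introduction}

A bend in a hard--wall channel produces bound states \cite{ES,GJ,DE}. For one particle this effect is well understood, see the monograph \cite{EK}. If there are $n$ such states, the channel binds exactly $qn$ non--interacting fermions with $q$ spin states. We call this number the \emph{Pauli bound}.

The problem for particles of charge $e$ was posed by Exner and Vugalter \cite{EV}, who found a sufficient condition for the $N$--particle discrete spectrum to be empty. It shows that the maximum number $\Nm(e)$ of bound particles is finite. As $e\to0$, however, it gives only $\Nm=O(e^{-2})$ for fermions and $\Nm=O(e^{-4})$ for bosons. We know of no later improvement. The parallel problem for atoms has received much more attention, from Lieb's bound \cite{Li} to the uniform bound on the excess charge announced in \cite{OA}. Those results compare the particle number with a nuclear charge, which has no counterpart here.

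Since the interaction is repulsive, the natural conjecture for fermions is
\begin{equation}\label{pauli}
\Nm(e)\le qn\qquad\text{for all } e .
\end{equation}
This does not follow from monotonicity, because the repulsion also raises the threshold of the essential spectrum. Our aim is to improve the theorem of \cite{EV} and to decide whether (\ref{pauli}) holds.

After the preliminaries of Section~2, we prove (\ref{pauli}) for $qn\le2$ in Section~3. Thus a waveguide with a single bound state never binds more than two electrons. Section~4 contains the main estimates, valid for every waveguide and charge. They give $\Nm=O(e^{-2})$ for bosons, which is the true order. For fermions we show that $\Nm(e)=qn$ at weak charge, and we obtain a bound independent of $e$.

In Section~5 we disprove (\ref{pauli}) and show that no function of $q$ and $n$ can replace its right--hand side. The reason is that a correlated pair of particles fills the available orbitals only partly, and so blocks further particles less than a closed shell does. A related effect is known from the failure of Luttinger's counting rule in Mott insulators \cite{Ro}. The last section lists some open questions.

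\section{Preliminaries}

Let $\Sigma\subset\R^2$ be a strip of halfwidth $a$ whose axis has curvature $\gamma\not\equiv0$. We work in the setting of \cite{EV}:
\begin{description}
\item[\rm(i)] $\Sigma$ does not intersect itself,
\item[\rm(ii)] $a\|\gamma\|_\infty<1$,
\item[\rm(iii)] $\gamma'$ and $\gamma''$ are bounded,
\item[\rm(iv)] $\gamma(s)=0$ for $|s|>b$.
\end{description}
Put $\omega=\pi/2a$, $\delta_+=1+a\|\gamma\|_\infty$ and $h=-\Delta_D^\Sigma-\omega^2$. Square brackets denote quadratic forms. In the usual coordinates $(s,u)\in\R\times(-a,a)$,
\begin{equation}\label{form}
h[\psi]=\int\Big\{\frac{|\partial_s\psi|^2}{(1+u\gamma)^2}+|\partial_u\psi|^2+(V-\omega^2)|\psi|^2\Big\}\,ds\,du ,
\end{equation}
$$
V=-\frac{\gamma^2}{4(1+u\gamma)^2}+\frac{u\gamma''}{2(1+u\gamma)^3}-\frac{5u^2\gamma'^2}{4(1+u\gamma)^4}.
$$
We fix $v>0$ with $V\ge-v^2$; the quantity $\|\tilde W\|_\infty$ of \cite{EV} is a possible value of $v^2$. The negative spectrum of $h$ consists of finitely many eigenvalues $-\kappa_1^2\le\dots\le-\kappa_n^2$, with $n\ge1$ \cite{DE,EV}. Clearly $\kappa_1\le\min\{v,\omega\}$.

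The $N$--particle Hamiltonian, with the constant $N\omega^2$ subtracted, is
$$
H_N=\sum_{j=1}^Nh_j+W,\qquad W=e^2\sum_{j<k}|\vec r_j-\vec r_k|^{-1}.
$$
It acts on $\bigwedge^NL^2(\Sigma;\C^q)$ unless bosons are mentioned. The form is well defined, because the divergence theorem for the field $(\vec r-\vec r_0)/|\vec r-\vec r_0|$ gives
\begin{equation}\label{coul}
\int_\Sigma\frac{|\psi|^2}{|\vec r-\vec r_0|}\le2\|\psi\|\,\|\nabla\psi\|,\qquad\psi\in H^1_0(\Sigma).
\end{equation}
We shall often use the inequality $|\vec r_j-\vec r_k|\le|s_j|+|s_k|+2a$.

Let $E_N=\inf\sigma(H_N)$ and $E_0=0$. By the HVZ theorem, $\sigma_{\rm ess}(H_N)=[E_{N-1},\infty)$, see \cite[Sec.~2]{EV}. Hence $E_N\le E_{N-1}$, and the discrete spectrum is nonempty exactly when this inequality is strict. We then say that $N$ particles are \emph{bound}, and $\Nm(e)$ is the largest such $N$.

The following lemma is the multiplier argument of Benguria and Lieb \cite{Li}. Denote by $h^w$ the form (\ref{form}) with the integrand multiplied by $w(s)$.

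\begin{lemma}\label{BL}
Let $N$ fermions or bosons be bound, and let $\langle\cdot\rangle$ be the expectation in a normalized ground state $\Psi$. Let $w\ge0$ be even, convex and constant on $[-b,b]$, with $w'$ and $w''$ bounded. Then
\begin{equation}\label{lieb}
\sum_j\Big(h^w_j[\Psi]-\frac12\langle w''(s_j)\rangle\Big)+e^2\sum_{j<k}\Big\langle\frac{w(s_j)+w(s_k)}{|\vec r_j-\vec r_k|}\Big\rangle\le0,
\end{equation}
and the inequality is strict if $w(0)>0$.
\end{lemma}
\emph{Proof:} Let $w_L=\min\{w,L\}$ with $L>w(0)$. Test the eigenvalue equation with $w_L(s_j)\Psi$ and take the real part. The terms not involving particle $j$ give at least $E_{N-1}\langle w_L(s_j)\rangle$. We have $w_L'=0$ on $[-b,b]$, and $w_L''\le w''$ as distributions. An integration by parts therefore shows that $h_j$ gives at least $h_j^{w_L}[\Psi]-\frac12\langle w''(s_j)\rangle$.

Now sum over $j$ and let $L\to\infty$. Monotone convergence applies, since the $u$--integral in (\ref{form}) is nonnegative for $|s|>b$. The left--hand side of (\ref{lieb}) is thus at most $(E_N-E_{N-1})Nw(0)$. \QED

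\section{Waveguides with a single bound state}

We begin with a case in which only the positivity of the interaction matters.

\begin{theorem}\label{two}
If $qn\le2$, then $\Nm(e)\le qn$ for every $e$.
\end{theorem}
\emph{Proof:} If $qn=1$, then $E_N\ge-\kappa_1^2=E_1$ for all $N$. Let $qn=2$, and let $f_1,f_2$ be the bound states including spin, with energies $-\eps_1\le-\eps_2<0$. Since $E_2\le E_1$, the number $\delta=E_2+\eps_1+\eps_2$ lies in $[0,\eps_2]$. Write
$$
\Psi=A\wedge f_1\wedge f_2+B_1\wedge f_2+B_2\wedge f_1+C,
$$
where $A,B_i,C$ belong to the exterior algebra of $\{f_1,f_2\}^\perp$. With $U=\sum_j(h_+)_j+W\ge0$ we have
\begin{equation}\label{holes}
(H_N-E_2)[\Psi]=U[\Psi]-\delta\|A\|^2+\sum_i(\eps_i-\delta)\|B_i\|^2+(\eps_1+\eps_2-\delta)\|C\|^2 .
\end{equation}
Suppose that this is negative for some $N\ge3$. Then $A\ne0$, and after normalizing $\|A\|=1$ we have $U[\Psi]<\delta\le\eps_1+\eps_2-\delta$. We shall construct a two--particle state for which (\ref{holes}) is also negative, contrary to the definition of $E_2$.

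By approximation we may assume that $\Psi$ lies in the exterior algebra of a real finite--dimensional subspace of the form domain containing $f_1,f_2$. Let $\iota_X$ be the adjoint of $Y\mapsto X\wedge Y$. For homogeneous $X$ these operators commute up to sign. Diagonalizing $h_+$ and the pair interaction, we get $U[\Psi]=\sum_\xi\|\iota_\xi\Psi\|^2$, where each $\xi$ has degree one or two. We need two inequalities:
\begin{align}
\|\iota_XY\|&\le\|X\|\,\|Y\|&&\text{if }\deg Y\le\deg X+1,\label{F1}\\
\|\eta\wedge A\|^2&\le\|\eta\|^2+\|\iota_\eta A\|^2&&\text{if }\deg\eta=2.\label{F2}
\end{align}
The first is dual to $\|X\wedge g\|\le\|X\|\|g\|$ for $\deg g\le1$. For the second, write $\eta=\sum_i\lambda_ig_{2i-1}\wedge g_{2i}$ with orthonormal $g_i$. Then $[\iota_\eta,\iota_\eta^*]=\sum_i\lambda_i^2(1-n_{2i-1}-n_{2i})\le\|\eta\|^2$, where $n_i$ are the occupation numbers.

By (\ref{F2}), $|(\eta,\iota_AC)|\le\|C\|(\|\eta\|^2+\|\iota_\eta A\|^2)^{1/2}$. The Riesz theorem, applied within the exterior algebra of $\{f_1,f_2\}^\perp$, gives
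$$
\iota_AC=C'+\iota_ZA,\qquad\|C'\|^2+\|Z\|^2\le\|C\|^2,
$$
with $\deg Z=N-4$, and $Z=0$ if $N=3$. Our trial state is
$$
\Phi=\iota_A\Psi-\iota_ZA=f_1\wedge f_2+(\iota_AB_1)\wedge f_2+(\iota_AB_2)\wedge f_1+C' .
$$
The component of $\iota_\xi\Psi$ containing both $f_1$ and $f_2$ is $(\iota_\xi A)\wedge f_1\wedge f_2$, and $\iota_A$ annihilates it. Applying (\ref{F1}) to the remaining components, we find $U[\iota_A\Psi]\le U[\Psi]-U[A]$. By (\ref{F1}) again, $U[\iota_ZA]\le\|Z\|^2U[A]$ and $\|\iota_AB_i\|\le\|B_i\|$. The Schwarz inequality now yields
$$
U[\Phi]\le(1+\|Z\|^2)\,U[\Psi]\le U[\Psi]+(\eps_1+\eps_2-\delta)\|Z\|^2 .
$$
Hence (\ref{holes}) is no larger for $\Phi$ than for $\Psi$, which is the desired contradiction. \QED

\section{Main result: $N$ charged particles}

For a general waveguide we introduce an effective number of transverse modes,
$$
\Theta=\sum_{p\ge1}\theta_p,\qquad\theta_p=\Big(1-\frac{(p^2-1)\omega^2}{3v^2}\Big)_+ .
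$$
It equals one if $v\le\omega$.

\begin{theorem}\label{main}
Assume (i)--(iv) and $e>0$. For both fermions and bosons,
\begin{equation}\label{boundA}
\Nm(e)<1+\frac{2}{e^2}\big(\kappa_1+(a+b)\kappa_1^2\big).
\end{equation}
For fermions, moreover,
\begin{equation}\label{boundB}
\Nm(e)<q\Theta\bigg\{3+\frac{2\sqrt3\,\delta_+}{\pi}\Big(bv+\arsinh\Big((a+b)v+\frac{8v}{e^2}\Big)\Big)\bigg\}.
\end{equation}
\end{theorem}
\emph{Proof:} Let $N\ge2$ particles be bound. In Lemma~\ref{BL} take $w(0)=a+b+1/(2\kappa_1)$, with $w''=\kappa_1$ for $b<|s|<b+1/\kappa_1$ and $w''=0$ elsewhere. Then $w\ge|s|+a$, so each pair contributes at least $e^2$. Also $h^w\ge w(0)h\ge-w(0)\kappa_1^2$. Hence $\frac12e^2(N-1)<w(0)\kappa_1^2+\frac12\kappa_1$, which is (\ref{boundA}).

For (\ref{boundB}) put $R=a+b+8e^{-2}$ and $J=(-b-R,b+R)$. Take $w=v^{-2}+(|s|-b)_+^2$ on $J$ and continue it linearly as a $C^1$ function. Let $\nu$ be the number of particles with $s_j\in J$. For $s\notin J$,
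$$
\frac{w(s)}{|s|+a}\ge\frac{R^2}{R+a+b}\ge\frac8{e^2}.
$$
A pair with a member outside $J$ therefore contributes at least $4$ to (\ref{lieb}), and there are at least $(N-\nu)/2$ such pairs. Furthermore, $wV-\frac12w''$ is at least $-1$ on $J$ and vanishes elsewhere. Define
$$
T[\psi]=\int_{J\times(-a,a)}\big\{\delta_+^{-2}w|\partial_s\psi|^2+v^{-2}(|\partial_u\psi|^2-\omega^2|\psi|^2)\big\},
$$
with no condition at the ends of $J$. Then (\ref{lieb}) and the Pauli principle give
\begin{equation}\label{trace}
2N<3\langle\nu\rangle-\sum_jT_j[\Psi]\le q\,{\rm Tr}\,(3-T)_+ .
\end{equation}

The variable $y=\int_0^sw^{-1/2}$ maps $J$ onto an interval of length $L=2(bv+\arsinh Rv)$. The Liouville transformation turns $-\partial_sw\partial_s$ with Dirichlet conditions into $-\partial_y^2+g''/g$, where $g^2=\cosh(|y|-bv)_+$. This potential is nonnegative because $g$ is convex. Removing the two boundary conditions adds at most two eigenvalues below any level. So the longitudinal part of $T$ has at most $2+\delta_+L\sqrt\mu/\pi$ eigenvalues below $\mu$, and the $p$--th transverse mode contributes to the trace at most
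$$
\int_0^{3\theta_p}\Big(2+\frac{\delta_+L\sqrt\mu}\pi\Big)d\mu\le\theta_p\Big(6+\frac{2\sqrt3\,\delta_+L}\pi\Big).
$$
Inserting this into (\ref{trace}) proves (\ref{boundB}). \QED

The right--hand side of (\ref{boundB}) still grows logarithmically as $e\to0$. In that regime we can find $\Nm$ exactly. No assumption on resonances or eigenvalues of $h$ at the threshold is needed.

\begin{theorem}\label{weak}
Assume (i)--(iv) and put $\Lambda=qn+\omega(a+b)+\omega/\kappa_n$. There is an absolute constant $c_0>0$ such that for $e^2\le e_0^2:=c_0\,\omega\Lambda^{-14}$,
$$
\sigma_{\rm disc}(H_N)\ne\emptyset\quad\text{if and only if}\quad N\le qn .
$$
\end{theorem}
\emph{Proof:} We may assume $e>0$ and, by scaling, $\omega=1$. Write $M=qn$ and $\kappa=\kappa_n$, and let $C$ denote absolute constants. Put
$$
R=c\,e^{-2}\Lambda^{-5}.
$$
We choose first $c$ and then $c_0$ sufficiently small; in particular, $R\ge4\Lambda$.

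For $N\le M$, use the Slater determinant of the lowest $N$ states and (\ref{coul}) to bound $E_N$ from above, and drop $W$ to bound $E_{N-1}$ from below. This gives $E_N-E_{N-1}\le-\kappa^2+Ce^2M^2<0$. It remains to exclude $N>M$.

\emph{Step 1: a truncated problem.} On $\Sigma_R=\{|s|<R\}$ let $h_R$ be the form (\ref{form}), integrated over $|s|<R$, plus
$$
\sum_\pm\sum_{p\ge2}\sqrt{p^2-1}\,|\psi_p(\pm R)|^2,
$$
where $\psi_p$ are the transverse Fourier coefficients. This is the infimum of $h$ over all extensions of $\psi$. It is approached by continuing $\psi_p$ with the decay rate $\sqrt{p^2-1}$ for $p\ge2$, and $\psi_1$ with an arbitrarily small rate. By the minimax principle $h_R$ has exactly $M$ negative eigenvalues including spin, all at most $-\kappa^2$. Let $E^0$ be their sum and $D$ the corresponding Slater determinant.

For $m$ particles in $\Sigma_R$ put $A=\sum_j(h_R)_j-E^0$, and let $F_m$ be the lowest eigenvalue of $E^0+A+W$. Let $\Pi$ project onto the states in which all $M$ negative levels are occupied. It commutes with $A$, and $A\ge\kappa^2\Pi^\perp$. On $\Sigma_R$ the estimate (\ref{coul}) holds with an additional boundary term, which is at most $C\|\psi\|_{H^1}^2$. Consequently
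\begin{equation}\label{WA}
W\le C_1e^2m^2(A+1),\qquad F_M-E^0\le\eps:=W[D]\le C_1e^2M^2,
\end{equation}
with $C_1$ absolute.

\emph{Step 2: the truncated problem prefers $M$ particles.} We claim that
\begin{equation}\label{gap}
F_m\ge F_M+\frac{e^2}{48R}\qquad\text{for }m\ne M .
\end{equation}
For $m<M$ this follows from $F_m\ge E^0+\kappa^2$. Each pair in $\Sigma_R$ has energy at least $e^2/3R$, so the claim also holds if $m^2\ge CM^2R$.

For the remaining $m>M$ we have $\eta:=4C_1e^2m^2\Lambda^2\le\frac12$. By (\ref{WA}), $\Pi^\perp W\Pi^\perp\le\frac12\eta A$, and the Schwarz inequality gives
$$
A+W\ge(1-\eta)\Pi W\Pi+\tfrac12\kappa^2\Pi^\perp .
$$
The two--particle density matrix of a normalized state in the range of $\Pi$ dominates that of $D$. Applying this to the nonnegative pair potential $e^2|\vec r-\vec r\,'|^{-1}-e^2/3R$, we obtain on that range
$$
\Pi W\Pi\ge\eps+\frac{e^2}{3R}\bigg[\binom m2-\binom M2\bigg]\ge\eps+\frac{e^2m^2}{12MR}.
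$$
For small $c$ we have $\eta\eps\le Ce^4m^2\Lambda^4\le e^2m^2/(48MR)$. Since also $\frac12\kappa^2\ge\eps+e^2/48R$, the claim follows.

\emph{Step 3: the error of truncation.} Let $\Phi$ be a normalized ground state for $F_M$. By (\ref{WA}), $\|\Pi^\perp\Phi\|^2\le\eps/\kappa^2\le Ce^2\Lambda^4$. For $b<|s|<R$, each transverse component of a negative--energy eigenfunction of $h_R$ is a multiple of $\cosh k(R-|s|)+\beta\sinh k(R-|s|)$, with $k\ge\kappa$ and $\beta\ge0$. Such an eigenfunction therefore has mass at most $4\exp(-\kappa R/2)$ in $|s|>R/2$. In the state $\Phi$, the probability that $\max_j|s_j|>R/2$ is thus at most
$$
8M\exp(-\kappa R/2)+Ce^2\Lambda^4\le Ce^2\Lambda^4 .
$$
Multiply $\Phi$ by a function of $\max_j|s_j|$ which decreases linearly from one to zero on $[R/2,R]$. The IMS localization formula gives
\begin{equation}\label{cut}
E_M\le F_M+Ce^2\Lambda^4R^{-2}.
\end{equation}

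\emph{Step 4: conclusion.} Suppose that $N>M$ particles are bound, with ground state $\Psi$. Let $\nu$ and $\nu'$ count the particles with $|s|<R$ and with $R<|s|<2R$, respectively. Let $W_{\rm out}$ be the interaction of the pairs with a member outside $\Sigma_R$. Since $h\ge h_R\oplus0$, we have $E_M\ge E_N\ge\langle F_\nu+W_{\rm out}\rangle$. By (\ref{gap}) and (\ref{cut}),
$$
\frac{e^2}{48R}\,{\rm Prob}(\nu\ne M)+\langle W_{\rm out}\rangle\le Ce^2\Lambda^4R^{-2}.
$$
We have $W_{\rm out}\ge e^2\nu'/10R$, except possibly when $\nu=0$ and $\nu'=1$, in which case $\nu\ne M$. Hence
\begin{equation}\label{shell}
{\rm Prob}(\nu\ne M)+\langle\nu'\rangle\le C\Lambda^4/R\le\tfrac12 .
\end{equation}
As $N>M$, some particle has $|s|\ge2R$ with probability at least $\frac12$.

Apply Lemma~\ref{BL} with $w(0)=0$, $w''=1/R$ for $R<|s|<2R$, and $w''=0$ elsewhere. Then $h^w\ge0$, and $w\ge|s|/4$ for $|s|\ge2R$. Keeping one pair which contains the outermost particle, we get $e^2/24\le\langle\nu'\rangle/2R$. Together with (\ref{shell}) this gives
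$$
e^2\le C\Lambda^4R^{-2}=Cc^{-2}e^4\Lambda^{14},
$$
which is false if $c_0$ is small. \QED

Since $\Nm(e)=\Nm(e_0)$ for $e\le e_0$, the two theorems combine as follows.

\begin{corollary}
For fermions, $\sup_{e\ge0}\Nm(e)$ is finite. It is smaller than the right--hand side of (\ref{boundB}) evaluated at $e=e_0$.
\end{corollary}

\begin{remarks}\rm
(a) \emph{Theorem~\ref{main} implies the theorem of \cite{EV}.} There $q=2$ and $a<2b$, and binding of $N\ge2$ particles is excluded if
\begin{equation}\label{EVcond}
t+\frac{e^2(N-1)}{2\sqrt7\,\beta}\ge v^2+\frac{e^2}{18\sqrt2\,\beta N}\quad\text{for some }\beta\ge\max\{2b,596e^{-2}\}.
\end{equation}
Here $N(t+\omega^2)$ is the ground state energy of $N$ free electrons in a Dirichlet rectangle with sides $3\beta\delta_+$ and $2a$. Distributing them evenly over $m$ transverse modes gives
\begin{equation}\label{tb}
t\le\frac{(m-1)(2m+5)}6\,\omega^2+\frac{\pi^2(N/m+4)^2}{108\,\delta_+^2\beta^2}.
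\end{equation}
Suppose that $N$ particles are bound and (\ref{EVcond}) holds, and put $x=\beta v$. From (\ref{boundA}) and $a\kappa_1\le\pi/2$ we get
$$
596(N-1)\le e^2\beta(N-1)<x^2+6x .
$$
Thus $x>21$ and $t>0.75v^2$. Now (\ref{tb}) with $m=1$ gives $N+4>2.8x$, which improves these bounds to $x>1600$ and $t>0.8v^2$. Then (\ref{boundB}) yields $N<1.12\,\delta_+\Theta x$.

Choose $m$ with $m^2-1<v^2/\omega^2\le m(m+2)$. We have $\Theta\le2$ if $m=1$ and $\Theta\le3m/2$ otherwise, by direct evaluation for $m\le3$ and comparison with an integral for $m\ge4$. The first term in (\ref{tb}) vanishes for $m=1$ and is at most $v^2/2$ otherwise. In both cases $t<0.77v^2$, a contradiction.

(b) By (\ref{tb}) with $m=1$, condition (\ref{EVcond}) requires $N\ge{\rm const}\cdot v e^{-2}$. Its bosonic version requires $N\ge{\rm const}\cdot v^2e^{-4}$.

(c) \emph{The order $e^{-2}$ in (\ref{boundA}) is optimal for bosons.} A product trial state and (\ref{coul}) give $E_N\le-N\kappa_1^2+N(N-1)e^2\omega$, while $E_N\ge-\Nm\kappa_1^2$. Taking $N=1+\lfloor\kappa_1^2/(2\omega e^2)\rfloor$, we find $\Nm\ge\kappa_1^2/(4\omega e^2)$.
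\end{remarks}

\section{Failure of the Pauli bound}

We now show that repulsion can increase the number of bound fermions without limit.

\begin{theorem}\label{counter}
There is an absolute constant $n_0$ such that for all $q\ge1$, $e>0$ and $N$ there is a waveguide with smooth axis, satisfying (i)--(iv), for which $n\le n_0$ and $\Nm(e)\ge N$.
\end{theorem}

The waveguide will contain two nested hairpins, which we call \emph{tracks}. Each track has two \emph{sides}, so four pieces of the strip run next to each other. We first study the corresponding model of fermions on a halfline, with internal space $\C^4=\C^2_{\rm side}\otimes\C^2_{\rm track}$. Let $\tau$ exchange the two sides, and let $\Pi$ now project $\C^4\otimes\C^4$ onto the states with equal sides. A \emph{model} consists of
\begin{itemize}
\item a boundary matrix $K=\xi+\xi'\tau$ with $\xi,\xi'$ real and $\xi'\ne0$,
\item a finite sum $\mu$ of positive point masses in $(0,\infty)$,
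\item a coupling $c(x)=c_0(x)(1-\Pi)+c_1(x)\Pi$, where $0\le c_0\le c_1$ are step functions of bounded support.
\end{itemize}
Its Hamiltonian is $\sum_j(-\partial_j^2-\mu(x_j))+2\sum_{j<l}c_{jl}(x_j)\delta(x_j-x_l)$, with the boundary condition $\psi'(0)=-K\psi(0)$. On the sector $0<x_1<\dots<x_N$ the form is
\begin{equation}\label{Q}
\QQ[\Psi]=\sum_j\|\partial_j\Psi\|^2-\langle K_1\rangle_{x_1=0}-\sum_j\int\|\Psi\|^2_{x_j=z}\,d\mu(z)+\sum_j\langle c_{j,j+1}(x_j)\rangle_{x_j=x_{j+1}} .
\end{equation}
Here $\langle X\rangle=\int(\Psi,X\Psi)$. A subscript indicates the domain of integration, and a face is parametrized by omitting one coordinate. The form domain consists of the $H^1$ functions with values in $(\C^4)^{\otimes N}$ whose trace on $x_j=x_{j+1}$ is antisymmetric in the indices $j,j+1$.

Translating $x_j,\dots,x_N$ together gives the trace inequality
\begin{equation}\label{tr}
\|\Psi\|^2_{x_j=z}\le2\|\Psi\|_{x_j>z}\Big\|\sum_{i\ge j}\partial_i\Psi\Big\|_{x_j>z}.
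\end{equation}
It holds for fixed $x_1,\dots,x_{j-1}$, and also for $z=x_{j-1}$.

Let $\EE_N$ be the bottom of the spectrum of (\ref{Q}). The model \emph{binds} $N$ particles if $\EE_N<\EE_{N-1}$. It is \emph{admissible} if the solution of $-f''=\mu f$, $f(0)=0$, $f'(0)=1$, satisfies $f'>0$ everywhere. In that case $-\partial^2-\mu$ with the Dirichlet condition is nonnegative, so there are at most four one--particle bound states.

\begin{lemma}\label{step}
If an admissible model binds $N\ge4$ particles, then another admissible model binds $N+2$ particles.
\end{lemma}
\emph{Proof:} We shall imitate the boundary matrix $K$ by a tightly bound pair of additional particles. Changing the sign of the wave function on one side, we may assume $\xi'<0$. Throughout, $M$ stands for $N-1$ or $N$.

\emph{Step 1: a model with an impurity.} On $\bigwedge^2\C^4$ consider the Hubbard dimer $\mathsf h=2-\tau_1-\tau_2+U\Pi$ with $U>0$. The states antisymmetric in the sides have energy $2$. On the three states antisymmetric in the tracks, $\mathsf h-2$ is the direct sum of $U$ and $\left(\begin{smallmatrix}0&-2\\-2&U\end{smallmatrix}\right)$. So the lowest eigenvalue $\mathsf e$ is simple. In the ground state $\Phi$ each particle has the density matrix $\frac14(1+r\tau)$, with $r=4/\sqrt{U^2+16}$.

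Let $P$ be the antisymmetrizer of $(\C^4)^{\otimes3}$. On $\bigwedge^2\C^4\otimes\C^4$ it equals $\frac13(1-T_{13}-T_{23})$, where $T_{ij}$ are the transpositions. Its partial expectation in $\Phi$ is therefore $\frac16(1-r\tau)$. Put
$$
\lambda=6|\xi'|/r,\qquad\lambda'=\lambda/6-\xi,\qquad\hat K=\lambda P-\lambda' .
$$
The partial expectation of $\hat K$ in $\Phi$ is then $K$. We fix $U$ so large that $\lambda'>0$ and that the solution of $-f''=\mu f$ with $f(0)=1/\lambda'$, $f'(0)=1$ still satisfies $f'>0$.

Let $\hat\QQ$ be the form (\ref{Q}) on functions with values in $\bigwedge^2\C^4\otimes(\C^4)^{\otimes M}$, with $K_1$ replaced by $\hat K$ and with $B\langle\mathsf h\rangle$ added. Its ground state energy satisfies
$$
\hat\EE_M-B\mathsf e\to\EE_M\qquad\text{as }B\to\infty .
$$
Indeed, trial functions $\Phi\otimes\Psi$ give the upper bound. Approximate minimizers are bounded in $H^1$, and their component orthogonal to $\Phi$ tends to zero in $L^2$. By (\ref{tr}) its boundary trace also tends to zero, which gives the lower bound. We fix $B>0$ such that $\hat\EE_N<\hat\EE_{N-1}$.

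\emph{Step 2: the new model.} For small $\eps$ and large $k$ put
$$
\sigma=\frac1{\lambda\eps^2},\quad\alpha=\frac1\eps-\lambda',\quad k_1=2k+\sigma,\quad k_2=k,\quad\theta(x)=\tanh k(\eps-x)_+ .
$$
On the triangle $\triangle=\{0<x_1<x_2<\eps\}$ let $\phi$ be the normalized positive multiple of $\prod_{i=1,2}(\cosh k(\eps-x_i))^{k_i/k}$. It satisfies $(\partial_i+k_i\theta(x_i))\phi=0$, and is a truncated version of the Bethe state of two particles at an attractive wall, cf.~\cite{Ga,Ka}. The numbers $\beta_0=\|\phi\|^2_{x_1=0}$ and $\beta_1=\|\phi\|^2_{x_1=x_2}$ are of exact order $k$. Define
$$
K'=k_1\theta(0)-\frac{2B}{\beta_0}(1-\tau),\qquad\mu'=\alpha\delta_\eps+\mu(\cdot-\eps),
$$
$$
c'(x)=k+\sigma+\frac{BU}{\beta_1}\Pi\quad(x<\eps),\qquad c'(x)=c(x-\eps)\quad(x>\eps).
$$
The use of a nearby point well to adjust a boundary condition is familiar from \cite{CS}. The new model is admissible, since its Dirichlet solution has $f(\eps)=\eps$ and $f'(\eps+)=\lambda'\eps$. The lemma will follow once we show that
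\begin{equation}\label{conv}
\lim_{\eps\to0}\limsup_{k\to\infty}\big|\EE'_{M+2}+k_1^2+k_2^2-\hat\EE_M\big|=0 .
\end{equation}

Expanding the squares in $\mathcal D=\sum_{i=1,2}\|(\partial_i+k_i\theta(x_i))\Psi\|^2$ and integrating by parts, we obtain
\begin{align}
\QQ'[\Psi]+(k_1^2+k_2^2)\|\Psi\|^2={}&\mathcal D+\mathcal B+\sum_{j\ge3}\big(\|\partial_j\Psi\|^2+\sigma\|\Psi\|^2_{x_{j-1}=x_j<\eps}\big)\nonumber\\
&-\alpha\sum_j\|\Psi\|^2_{x_j=\eps}+\mathcal O+\mathcal R .\label{sos}
\end{align}
Here $\mathcal O$ contains the terms with the shifted $\mu$ and $c$, and
\begin{align*}
\mathcal B={}&\frac{2B}{\beta_0}\langle1-\tau_1\rangle_{x_1=0}+\frac{BU}{\beta_1}\langle\Pi_{12}\rangle_{x_1=x_2<\eps},\\
\mathcal R={}&\sum_{i=1,2}\big\langle k_i^2(1-\theta(x_i)^2)+k_i\theta'(x_i)\big\rangle+(k+\sigma)\langle1-\theta(x_2)\rangle_{x_1=x_2<\eps}\\
&+k\langle1-\theta(x_2)\rangle_{x_2=x_3<\eps}+\frac{BU}{\beta_1}\sum_{j\ge2}\langle\Pi_{j,j+1}\rangle_{x_j=x_{j+1}<\eps}.
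\end{align*}
All the integrands in $\mathcal B$ and $\mathcal R$ are nonnegative, and $\mathcal R\ge k^2\|\Psi\|^2_{x_2>\eps}$.

\emph{Step 3: the upper bound in (\ref{conv}).} Let $G(y_1,\dots,y_M)$ be a compactly supported Lipschitz function in the domain of $\hat\QQ$ which vanishes for small $y_2$. Such functions form a core, because the edge $y_1=y_2=0$ has codimension two. Put $\rho=k^{-1/2}$ and $y_j=x_{j+2}-\eps$. Let $\tilde G=G$ for $x_3>\eps$ and $\tilde G=0$ for $x_4<\eps$. For $x_3<\eps<x_4$ let
$$
\tilde G=\Big(\frac{x_3+\sigma^{-1}}{\eps+\sigma^{-1}}\,P+\frac{(x_3-\rho)_+}{\eps-\rho}\,(1-P)\Big)G\big|_{y_1=0}.
$$
Take $\Psi=\chi(x_2/\rho)\,\phi\,\tilde G$, with a smooth $\chi$ equal to one on $[0,\frac12]$ and to zero on $[1,\infty)$. This function satisfies all the antisymmetry conditions.

As $k\to\infty$, the terms $\mathcal D$ and $\mathcal R$ tend to zero, and $\mathcal B\to B(G,\mathsf hG)+O(\eps)$. The derivative in $x_3<\eps$, the $\sigma$--term and the $\alpha$--term together tend to the expectation, in $G|_{y_1=0}$, of
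$$
\frac{P}{\eps+\sigma^{-1}}+\frac{1-P}{\eps}-\alpha=-\hat K+O(\eps).
$$
The other contributions of the region $x_3<\eps$, including that to the norm, are $O(\eps)$. Thus (\ref{sos}) tends to $\hat\QQ[G]+O(\eps)$.

\emph{Step 4: structure of approximate minimizers.} Fix $\eps$, and let $\Psi=\Psi_k$ be normalized with energy within $1/k$ of $\EE'_{M+2}$. The symbol $o(1)$ refers to $k\to\infty$. By Step~3, (\ref{sos}) is bounded above. Its negative terms are controlled by (\ref{tr}), since $\theta=0$ beyond $\eps$. Hence $\mathcal D$ and $\|\partial_j\Psi\|$, $j\ge3$, are bounded, and $\|\Psi\|_{x_2>\eps}\to0$. By (\ref{tr}) again, the negative terms in the region $x_2\ge\eps$ are $o(1)$.

Let $S$ symmetrize the indices $1,2$. Then $S\Psi=0$ at $x_1=x_2$. Integrating $(\partial_1+k_1\theta)S\Psi$ from this face gives, for each fixed $L$,
\begin{equation}\label{sym}
\|S\Psi\|_{x_2<L/k}\le C_Lk^{-1}\mathcal D^{1/2}\to0 .
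\end{equation}
By (\ref{tr}), $S\Psi$ also tends to zero on the face $x_2=x_3<L/k$. On that face $\Psi$ is antisymmetric in the indices $2,3$, and the two transpositions generate all permutations of $1,2,3$. Therefore
\begin{equation}\label{mixed}
\|(1-P)\Psi\|_{x_2=x_3<L/k}\to0 .
\end{equation}

Let $\Omega_m$ be the region where exactly $m$ coordinates are below $\eps$. On $\Omega_2$ write
$$
\Psi=\phi\,G+\Psi^\perp,\qquad G=(1-S)\int_\triangle\phi\Psi\,dx_1dx_2 .
$$
After a shift by $\eps$, the function $G$ belongs to the domain of $\hat\QQ$. The Poincar\'e constant of a log--concave probability measure is at most an absolute multiple of its second moment \cite{Bo}. The weight $\phi^2$ is comparable, uniformly for large $k$, to the normalized weight $\exp(-2k_1x_1-2k_2x_2)$ on $\triangle$. Applying the Poincar\'e inequality to $\Psi/\phi$, we get
$$
\Big\|\Psi-\phi\int_\triangle\phi\Psi\Big\|^2_{\Omega_2}\le Ck^{-2}\mathcal D .
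$$
Together with (\ref{sym}) for $L=1$, this shows that $\|\Psi^\perp\|\to0$. By (\ref{tr}), $\|\Psi^\perp\|_{x_3=\eps}\to0$ as well.

The derivatives of $\Psi^\perp$ in $x_1,x_2$ have norm $O(k)$. By the trace inequality on $\triangle$, its squared norms on $x_1=0$ and on $x_1=x_2$ are then $o(k)$. Hence
\begin{equation}\label{Bb}
\mathcal B\ge B(G,\mathsf hG)-o(1).
\end{equation}
On $\Omega_2$, the derivatives in $x_j$, $j\ge3$, and the terms of $\mathcal O$ split without cross terms between $\phi G$ and $\Psi^\perp$. The part belonging to $\Psi^\perp$ is at least $-C\|\Psi^\perp\|^2=o(1)$.

\emph{Step 5: the lower bound in (\ref{conv}).} Let $\lambda\eps\le1$ and $0\le y<\eps$. By the Schwarz inequality, the quantity $I=\int_y^\eps|f'|^2+\sigma|f(y)|^2$ satisfies
\begin{equation}\label{oneD}
I\ge(\eps^{-1}-\lambda)|f(\eps)|^2,\qquad I\ge\frac1{2\eps^2}\int_y^\eps|f|^2,\qquad I\ge\eps^{-1}|f(\eps)-f(y)|^2 .
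\end{equation}
For $m\ge3$ we apply this in the variable $x_m$, with $y=x_{m-1}$, to
$$
I_m=\|\partial_m\Psi\|^2_{\Omega_m}+\sigma\|\Psi\|^2_{\Omega_m,\;x_{m-1}=x_m}.
$$
For $m=3$ use the first inequality for $P\Psi$, and the third one together with (\ref{mixed}) for $(1-P)\Psi$. The mass of $\phi$ in $x_2>L/k$ is uniformly small for large $L$, so
$$
I_3\ge\big(G,(\eps^{-1}-\lambda P)G\big)_{x_3=\eps}-o(1).
$$
Reserving the fraction $\eps^{3/2}$ of each $I_m$ for the second inequality in (\ref{oneD}), we obtain
\begin{align*}
I_3-\alpha\|\Psi\|^2_{x_3=\eps}&\ge-\big(G,(\hat K+\eps^{1/2})G\big)_{x_3=\eps}+\tfrac12\eps^{-1/2}\|\Psi\|^2_{\Omega_3}-o(1),\\
I_m-\alpha\|\Psi\|^2_{x_m=\eps}&\ge-(\lambda+1)\|\Psi\|^2_{x_m=\eps}+\tfrac12\eps^{-1/2}\|\Psi\|^2_{\Omega_m},\qquad m\ge4 .
\end{align*}
On $\Omega_m$, $m\ge3$, the derivatives in $x_j$ with $j>m$ have not been used. By (\ref{tr}) they absorb the $\mu$--terms and the negative term at $x_{m+1}=\eps$. The cost is $C\|\Psi\|^2_{\Omega_m}$, with $C$ independent of $\eps$ and $k$. Adding (\ref{Bb}) and the remaining terms on $\Omega_2$, we see that (\ref{sos}) is at least
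$$
(\hat\EE_M-C\eps^{1/2})\|G\|^2+\big(\tfrac12\eps^{-1/2}-C\big)(1-\|G\|^2)-o(1).
$$
For small $\eps$ this is at least $\hat\EE_M-C\eps^{1/2}-o(1)$, which completes the proof of (\ref{conv}). \QED

It remains to realize a model by a waveguide. We use two known mechanisms. The Coulomb potential becomes a contact interaction in a logarithmic thin--tube limit, cf.~\cite{BD}, and impenetrable particles on a line are equivalent to spinless fermions \cite{Gi}.

\begin{lemma}\label{real}
If an admissible model binds $N$ particles, there are a waveguide with smooth axis and a charge $e>0$ such that $\Nm(e)\ge N$ and $n\le n_0$. The constant $n_0$ does not depend on the model.
\end{lemma}
\emph{Proof:} We make a sequence of approximations, each close enough to preserve the strict binding inequality. We count eigenvalues with the help of the following observation. Suppose that one--dimensional potentials supported in a fixed interval converge in the norm of forms on $H^1$. Then the number of negative eigenvalues eventually exceeds that of the limit by at most three. Indeed, the Dirichlet eigenvalues on the interval are simple and converge, and the two Dirichlet conditions change the count by at most two.

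\emph{Step 1: smoothing.} Replace $c_0\le c_1$ by $L^2$--close nonnegative functions in $C_0^\infty(0,\infty)$, keeping their order. The forms are close, because traces of $H^1$ functions are $L^4$ in the common coordinate.

\emph{Step 2: the turning point.} Fix once and for all a smooth curve which arrives along a halfline, runs round a symmetric drop--shaped loop, and returns along the same halfline. Let $\gamma_0$ be its curvature, an even function. We require that $-\partial^2-\gamma_0^2/4$ has no nonzero bounded solution at energy zero. A slight smoothing of three unit arcs with angles $\pi/3$, $5\pi/3$, $\pi/3$ will do, since $\cos(7\pi/12)$ and $\sin(7\pi/12)$ are nonzero. Let $n_1$ be the number of negative eigenvalues of this operator. For large $x$ its even and odd zero--energy solutions are multiples of $x-A_\pm$, and $A_+\ne A_-$ because their Wronskian is nonzero.

Shrink the loop by the factor $\ell=\zeta\eps^2$. Join the two sides of each track into one line by inserting the interval $(-\eps,\eps)$. This interval carries the potential $-\ell^{-2}\gamma_0(x/\ell)^2/4$, and we put point wells of strength $\eps^{-1}+\alpha_0$ at its ends. The old $\mu$ and $c$ are shifted outwards by $\eps$. Call the resulting one--particle operator on a track $h_\eps$, and its Dirichlet restriction to $(-\eps,\eps)$ $d_\eps$.

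The operator $d_\eps$ has $n_1$ negative eigenvalues of order $\ell^{-2}$, whose eigenfunctions decay exponentially on the scale $\ell$. Let $\mathsf P$ project onto them. The other eigenvalues exceed $\eps^{-2}$. To see this, note that an even or odd solution with energy $p^2\in[0,\eps^{-2}]$ is proportional to $p^{-1}\sin p(x+O(\ell))$ to the right of the loop, and so does not vanish at $\eps$.

Decompose $f=f_0+Jg$, where $g$ is the restriction of $f$ to $|x|>\eps$, the map $J$ continues it by a zero--energy solution, and $f_0\in H^1_0(-\eps,\eps)$. Then
\begin{equation}\label{dec}
h_\eps[f]=d_\eps[f_0]+h_{K_\eps}[g],
\end{equation}
where $h_{K_\eps}$ is the one--particle form of the model on one track with boundary matrix $K_\eps$. On the subspaces $\tau=\pm1$ this matrix equals
$$
\eps^{-1}+\alpha_0-(\eps-\ell A_\pm)^{-1}\to\alpha_0-\zeta A_\pm .
$$
Since the sign of $\xi'$ is immaterial, we can choose $\zeta>0$ and $\alpha_0$ so that $K_\eps\to K$. By (\ref{dec}) and admissibility, $h_\eps$ has at most $n_1+2$ negative eigenvalues.

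Put $|g|^2_\partial=|g(\eps)|^2+|g(-\eps)|^2$. We have $\|Jg\|^2_{|x|<\eps}\le C\eps|g|^2_\partial$, and Green's formula gives $\|\mathsf PJg\|\le C\exp(-1/C\eps)|g|_\partial$. Hence, as $\eps\to0$,
$$
h_\eps[f]\ge d_\eps[\mathsf Pf]+\eps^{-1/2}\|(1-\mathsf P)f\|^2_{|x|<\eps}+h_{K+o(1)}[g]-o(1)\|f\|^2 .
$$
The right--hand side is a direct sum, and the interaction acts only in $|x|>\eps$. So the energy of $M+2n_1$ particles is at least $2\,{\rm Tr}(d_\eps\mathsf P)+\EE_M-o(1)$. For the matching upper bound, take a finite sum of Slater determinants approximating $\EE_M$, apply $(1-\mathsf P)J$ to each orbital, and fill the $2n_1$ deep levels. Thus $N'=N+2n_1$ particles are bound for small $\eps$, which we now fix.

\emph{Step 3: wells as bends.} Replace each point well, of strength $\alpha$ at $|x|=z$, by the potential $-\gamma_z(|x|)^2/4$. Here $\gamma_z(x)=\eta^{-1/2}\chi((x-z)/\eta)$, with $\chi\in C_0^\infty$ and $\int\chi^2=4\alpha$. As $\eta\to0$ the forms converge and $\int|\gamma_z|\to0$. Fix a small $\eta$, and bend the doubly traversed halfline with the curvature $\sum_z\gamma_z$. We obtain a curve $\Gamma_*(x)$, $x\in\R$, with curvature $\gamma_*$, such that $\Gamma_*(x)=\Gamma_*(-x)$ outside the loop.

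Our system now consists of spinless fermions on two copies of $\R$ in the potential $-\gamma_*^2/4$. Each copy has at most $n_1+5$ negative eigenvalues. The pair interaction is
\begin{equation}\label{contact}
2c_1(|x|)\delta(x-y)+2c_0(|x|)\delta(x+y),
\end{equation}
where the first term acts only between different tracks. The energies $\EE^*_m$ of this system are nonincreasing in $m$, and $\EE^*_{N'}<\EE^*_{N'-1}$.

\emph{Step 4: the strip.} For large $t$ displace $\Gamma_*$ along the outer normal by the distances
$$
\eta_1=t^{-5}\exp(-tc_0(|x|)),\qquad\eta_2=\eta_1+t^{-5}\exp(-tc_1(|x|)).
$$
This gives two disjoint simple curves, the tracks, which converge to $\Gamma_*$ in $C^4$. Far away they consist of four parallel halflines. Take $L$ so large that $\gamma_*$ and $c$ vanish for $|x|>L/2$. Beyond $x=L$, join the two halflines of one side by a loop which curls away from the other side. For this loop we use a fixed smooth shape dilated by $L$, displaced outwards by $t^{-5}/2$.

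The result is a single simple curve $\Gamma$, straight outside a bounded set. We take it as the axis and put
$$
a=\exp(-t^2),\qquad e^2=1/t .
$$
For large $t$ the assumptions (i)--(iv) hold.

As $t\to\infty$, we have $\delta_+\to1$, and $V$ converges uniformly to $-\gamma_*^2/4$ on the tracks and to the corresponding potential on the far loop. By (\ref{form}), $n$ is eventually at most the number of negative eigenvalues of $-\delta_+^{-2}\partial_s^2+\inf_uV$. Two Dirichlet conditions separate the tracks from the far loop, whose eigenvalue count is independent of $L$ by scaling. The observation made at the beginning then gives $n\le n_0$, with $n_0$ depending only on the two fixed loops.

\emph{Step 5: convergence of the energies.} The Coulomb potential lies between the kernels $t^{-1}(|\Gamma(s)-\Gamma(s')|\pm2a)^{-1}$; the larger one is used only away from $s=s'$. For neighbouring pieces of $\Gamma$ at distance $d$, the integral of either kernel over $s'$ is $2t^{-1}\ln(1/d)+o(1)$, and the mass concentrates at the nearest point. This holds uniformly in $s$ on bounded sets. On the same side $d=\eta_2-\eta_1$, and on opposite sides $2\eta_1\le d\le4\eta_1$.

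Functions in $H^1(\R)$ are H\"older continuous. These parts of the kernels therefore converge to (\ref{contact}) as forms, uniformly on $H^1$--bounded sets of functions supported in $|x_j|\le L$. The part of the smaller kernel near $s=s'$ has mass of order $t$. For every $g>0$ it thus dominates a kernel converging to $g\delta(s-s')$.

For an upper bound on $E_{N'}$, choose a smooth compactly supported trial function for $\EE^*_{N'}$ which vanishes near the coincidences on each track. Such functions form a core, by antisymmetry. Multiply it by the lowest transverse modes and give all particles the same spin. This shows that
$$
\limsup_{L\to\infty}\limsup_{t\to\infty}E_{N'}\le\EE^*_{N'} .
$$

For a lower bound on $E_{N'-1}$, replace a wave function by its norm $F(s_1,\dots,s_{N'-1})$ in the transverse and spin variables. This function is symmetric. The original energy is at least the one--dimensional energy of $F$ with the operator $-\delta_+^{-2}\partial_s^2+\inf_uV$ and the smaller kernel. Localize each particle, by the IMS formula, either to the parts $|x|<L$ of the tracks or to the complement of their parts $|x|\le L/2$. Particles of the second kind have energy at least $-CL^{-2}$, and we drop their repulsion. Up to an error $CN'L^{-2}$, we are left with $m\le N'-1$ particles on two bounded intervals with Dirichlet conditions.

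As $t\to\infty$, normalized functions of bounded energy in this problem have a subsequence converging weakly in $H^1$ and strongly in $L^2$. The traces converge strongly as well. Since $g$ above is arbitrary, the limit vanishes at the coincidences on each track. Multiplying it by the sign of the permutation which orders the particles, we get a fermionic trial function with the same energy. Hence
$$
\liminf_{t\to\infty}E_{N'-1}\ge\min_{m\le N'-1}\EE^*_m-CN'L^{-2}=\EE^*_{N'-1}-CN'L^{-2}.
$$
Choosing first $L$ and then $t$ large, we obtain $E_{N'}<E_{N'-1}$. \QED

\noindent\emph{Proof of Theorem~\ref{counter}:} The model with $K=2+\tau$, $\mu=0$ and $c=0$ is admissible and binds four particles. By Lemma~\ref{step}, admissible models bind arbitrarily many. Lemma~\ref{real} then provides the waveguide for some positive charge. A dilation by the factor $\varrho$ preserves $n$ and replaces $e^2$ by $e^2/\varrho$, so the charge can be prescribed. \QED

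\section{Conclusions}

For a given waveguide the number of bound fermions stays bounded as the charge varies, and at weak charge it equals the Pauli bound. Theorem~\ref{counter} shows that an estimate valid for all charges must involve more information about the waveguide than the number $n$.

Several questions remain open. The exponent in Theorem~\ref{weak} is surely not optimal. We do not know whether the logarithmic term in (\ref{boundB}) can be removed, which would make the charge--independent bound independent of $\kappa_n$. Nor do we know the smallest $n$ for which (\ref{pauli}) fails for electrons; by Theorem~\ref{two} it is at least two. Finally, our counterexample relies on distant parts of the strip lying extremely close to each other in the plane. It would be interesting to know whether $\Nm$ can be bounded in terms of $q$ and $n$ when such close approaches are excluded.

\end{document}
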